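\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\e{\boldsymbol{e}}
\def\n{\boldsymbol{n}}
\def\p{\boldsymbol{p}}
\def\uu{\boldsymbol{u}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\eps{\varepsilon}

\begin{document}
\title{Exotic realizations of $2$-truncated cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permutohedra and associahedra can be obtained from a cube by repeatedly cutting off faces of codimension two. The realization space of the cube is contractible, and Ceballos and Ziegler asked whether the same holds for the associahedron. We show that cuts in codimension two can create arbitrary topology: every finite simplicial complex is a homotopy retract of the realization space of a $2$-truncated cube of dimension $15$. The cube can be replaced by any simple polytope of dimension at least $15$. We also obtain realization spaces with arbitrarily many components for $2$-truncated cubes of dimension $6$ and for flag polytopes of dimension $4$.
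\end{abstract}

\maketitle

\section{Introduction}

Once a poset is known to be the face poset of a polytope, the next problem is to understand all of its realizations. They form the \emph{realization space} $\cR(P)$ of the polytope $P$. This space is connected exactly when any two realizations can be deformed into each other, up to a linear map, without changing the face poset. By Steinitz's theorem $\cR(P)$ is contractible in dimension three. In higher dimensions it can be arbitrarily complicated, by the universality theorems of Mn\"ev \cite{mnev} and Richter-Gebert \cite{rg}.

The polytopes in those theorems are designed to be hard to realize. The polytopes of algebraic combinatorics tend to be the opposite, with many different constructions. For the associahedron these are compared by Ceballos, Santos and Ziegler \cite{csz}. Kapranov's permuto-associahedron \cite{kapranov} has been realized by Reiner and Ziegler \cite{rz}, by Gaiffi \cite{gaiffi}, and by Castillo and Liu \cite{revisited}, in each case by symmetrizing an associahedron.

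\subsection{Motivation: Are all realizations deformations of the known ones?}
Ceballos and Ziegler \cite[Section 2]{cz} asked whether the realization space of the associahedron is contractible, or at least connected. We study this question for a class of simple polytopes that contains the associahedron and has an especially easy realization problem.

\subsubsection*{$2$-truncated cubes}
A \emph{$2$-truncation} of a simple polytope $P$ is a polytope $P'$ obtained from $P$ by a finite sequence of shallow cuts, each of which removes a face of codimension two. If $P$ is a cube, then $P'$ is a \emph{$2$-truncated cube} in the sense of Buchstaber and Volodin \cite{bv}. All flag nestohedra are $2$-truncated cubes \cite{bv}; in particular so are permutohedra, associahedra and graph associahedra. Since a barycentric subdivision is a sequence of edge subdivisions \cite{ln}, the class also contains the nested permutohedra of \cite{defcone}, from which the realization in \cite{revisited} starts. Every $2$-truncated cube is \emph{flag}: facets that meet pairwise have a common point.

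\subsubsection*{Standard and exotic realizations}
To realize $P'$, one can take any realization of $P$ and carry out the cuts. We call the results \emph{standard} realizations, and we call a connected component of $\cR(P')$ \emph{exotic} if it contains no standard realization. Adiprasito, Kalmanovich and Nevo \cite{akn} proved that the realization space of the cube is contractible, and each cut involves only a contractible set of choices. One might therefore expect $2$-truncated cubes to have contractible realization spaces. Our main theorem says that they are universal instead.

A space $X$ is a \emph{homotopy retract} of $Y$ if there are continuous maps $X\to Y\to X$ whose composition is homotopic to the identity.

\begin{thm}\label{thm:main}
Let $P$ be a simple polytope of dimension at least $15$, and let $X$ be a nonempty finite simplicial complex. Then there is a $2$-truncation $P'$ of $P$ such that $X$ is a homotopy retract of a union of exotic components of $\cR(P')$, and hence of $\cR(P')$.
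\end{thm}

In particular, every finitely generated abelian group is a direct summand of the homology, in any given positive degree, of the realization space of a $15$-dimensional $2$-truncated cube. If we ask only for many components, much lower dimensions suffice.

\begin{thm}\label{thm:low}
Let $m$ be a positive integer.
\begin{enumerate}
\item Every simple polytope of dimension at least $6$ has a $2$-truncation whose realization space has at least $m$ exotic components.
\item For every $d\ge4$ there is a flag simple $d$-polytope whose realization space has at least $m$ components.
\end{enumerate}
\end{thm}

The bound $d\ge 4$ is optimal by Steinitz's theorem. We do not settle the question of Ceballos and Ziegler for the associahedron itself. Our results show that a positive answer cannot follow from flagness, or from the description of the associahedron as a $2$-truncated cube, alone.

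\subsection{Our construction}
The usual proofs of universality force every realization to contain a prescribed point configuration. This is impossible here, because standard realizations always exist. We confine the configuration to some of the components, in three steps.
\begin{enumerate}[leftmargin=*]
\item We find a flag complex, the \emph{double band}, whose vertices cannot leave cyclic position as long as its simplices remain faces of a polytope (Proposition \ref{prop:lock}).
\item We combine double bands into a flag complex $B$, lying in the boundary of a polytope, that keeps a given oriented matroid fixed (Section \ref{sec:univ}).
\item We show that $B$ has only one topological embedding in the sphere. This lets us transplant it, together with its geometry, into a $2$-truncation of any simple polytope (Corollary \ref{cor:plant}).
\end{enumerate}

\subsection*{Organization of the paper}
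Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:bands} treats bands, and Section \ref{sec:subdiv} treats subdivisions that preserve a flag subcomplex. Theorem \ref{thm:low} is proved in Section \ref{sec:low} and Theorem \ref{thm:main} in Section \ref{sec:univ}. Section \ref{sec:comparison} discusses earlier work and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and fans}
All complexes are finite. A simplicial complex is \emph{flag} if every clique of its graph is a face. We write $*$ for the join. We use the same letter for a simplicial fan and for the complex that it defines on its rays. Conversely, a complex with vertex set $V$ can be viewed as a fan of coordinate cones in $\R^V$.

An \emph{edge subdivision} of a simplicial fan $\Sigma$ is the result of finitely many stellar subdivisions at interior rays of two-dimensional cones. Edge subdivisions preserve flagness \cite{ln}. If $B$ is a subfan of $\Sigma$, then a subdivision or refinement is \emph{relative to $B$} if it still has $B$ as a subfan. We do not require $B$ to be induced.

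A complete fan is \emph{projective} if it carries a function that is linear on each cone and strictly convex across each wall. If the fan is simplicial and such a function $h$ is positive away from the origin, then $\{h\le1\}$ is a simplicial polytope, and the fan consists of the cones over its faces. Stellar subdivisions of projective fans are projective. So are their \emph{pulling refinements}, which are simplicial, add no rays, preserve simplicial cones, and depend only on the face poset and an ordering of the rays. See \cite{drs,ziegler} for these facts.

\subsection{Realization spaces}
The \emph{nerve} $K$ of a simple $d$-polytope $P$ is the complex of its normal fan. A \emph{realization} of $P$, or of $K$, is a tuple $(\n_v)$ of vectors in $\R^d$, indexed by the vertices of $K$, whose convex hull has the origin in its interior and has boundary complex $K$. Equivalently, the inequalities $\langle\n_v,\x\rangle\le1$ define a polytope with the labeled face poset of $P$. We let $\cR(P)$ be the space of realizations modulo $\mathrm{GL}_d(\R)$. Passing to the usual quotient by affine maps only forgets the position of the origin inside the polytope, which is a convex choice.

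We write $\hat\n_v=(1,\n_v)\in\R^{d+1}$. For each face $\sigma$ of $K$, there is a linear functional that vanishes on $\hat\n_v$ for $v\in\sigma$ and is positive on all other $\hat\n_v$. The $2$-truncations of $P$ correspond to the edge subdivisions of its normal fan.

\subsection{Results from the literature}
For a uniform oriented matroid $\cM$ of rank three on $\{1,\dots,n\}$, let $\cR(\cM)$ be the space of tuples $(\uu_1,\dots,\uu_n)$ in $\R^3$ that realize $\cM$ and begin with the standard basis. The \emph{topes} of $\cM$ are the sign vectors of generic linear functionals on such a tuple.

\begin{thm}[Mn\"ev \cite{mnev}; see {\cite[Section 8.6]{om}}]\label{thm:mnev}
Every nonempty finite simplicial complex is homotopy equivalent to $\cR(\cM)$ for some uniform oriented matroid $\cM$ of rank three.
\end{thm}

The \emph{deleted product} $\widetilde B$ of a complex $B$ is the union of the cells $\sigma\times\sigma'$, where $\sigma$ and $\sigma'$ are disjoint faces. An embedding $f\colon|B|\to\R^m$ gives a $\Z_2$-equivariant map $\widetilde B\to S^{m-1}$, which sends $(x,x')$ to the direction of $f(x)-f(x')$.

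\begin{thm}[Weber \cite{weber}; see \cite{skopenkov}]\label{thm:weber}
If $2m\ge3\dim B+4$, then two PL embeddings of $|B|$ in $\R^m$ whose maps $\widetilde B\to S^{m-1}$ are equivariantly homotopic are PL ambient isotopic.
\end{thm}

\begin{thm}[Relative Alexander theorem, {\cite[Theorem 3.2.B]{tv}}]\label{thm:alexander}
Two PL triangulations of a pure polyhedron that coincide on a subpolyhedron are related by a sequence of stellar subdivisions and their inverses, none of which changes the triangulation of the subpolyhedron.
\end{thm}

Finally, we need three facts about matrices with at least as many columns as rows.
\begin{enumerate}[label=(P\arabic*)]
\item\label{fekete} Suppose a matrix has $r$ rows, all minors of order $r-1$ in its first $r-1$ rows are positive, and all minors of order $r$ on consecutive columns are positive. Then all its maximal minors are positive (Fekete's lemma, \cite[Chapter 2]{pinkus}).
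\item\label{necklace} If all maximal minors are nonnegative, and those on cyclically consecutive columns are nonzero, then all maximal minors are positive \cite{postnikov,oh}.
\item\label{connected} The matrices of a given size with positive maximal minors form a connected space, since the positive Grassmannian is a cell \cite{postnikov}.
\end{enumerate}

\section{Bands and cyclic position}\label{sec:bands}

In this section we introduce the flag complexes from which everything else is built. We show that they occur in edge subdivisions of a simplex, and that they keep points in cyclic position.

\subsection{Bands}
\begin{defn}
For $M>j\ge2$, the \emph{band} $A_j(M)$ is the complex on $\Z_M$ with facets $\{s,s+1,\dots,s+j-1\}$. Put $N=2M$. The \emph{double band} is the complex on $\Z_N=\{1,\dots,N\}$ with facets
\[ W_i:=\{i,\,i+2,\,\dots,\,i+2j-2\},\qquad i\in\Z_N. \]
It is the disjoint union of two copies of $A_j(M)$, one on the odd and one on the even numbers.
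\end{defn}

\begin{lem}\label{lem:bandtop}
If $M\ge3j$, then $A_j(M)$ is flag, and its induced subcomplexes have no cohomology above degree one.
\end{lem}

\begin{proof}
The band is the nerve of the arcs $[s,s+j-1]$ in the circle $\R/M\Z$. These arcs are shorter than a third of the circle. Hence pairwise intersecting arcs have a common point, and nonempty intersections are contractible. By the nerve theorem, each induced subcomplex is homotopy equivalent to a union of arcs.
\end{proof}

\begin{lem}\label{lem:standard}
Let $j\ge3$ and $M=j+1+r(j-1)$ with $r\ge1$, and let $H\subseteq\Z_M$. Take one or more copies of $A_j(M)$, identify all copies of each vertex in $H$, and add any number of disjoint copies of $A_j(M)$.
\begin{enumerate}
\item The resulting complex is a subcomplex of an edge subdivision of a simplex with $j+2$ vertices.
\item Whenever these subdivisions are carried out in a fan, five rays of the first copy span a space of dimension three.
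\end{enumerate}
\end{lem}

\begin{proof}
The band $A_j(j+1)$ is the boundary of a simplex with $j+1$ vertices. We first show how to lengthen a band by $j-1$. Let $a_1,\dots,a_{j-1},b_1,\dots,b_{j-1}$ be consecutive in its cyclic order. (In a short band some of these coincide.) Put $x_j=b_1$. For $i=j-1,\dots,1$, subdivide the edge $a_ix_{i+1}$ by a new vertex $x_i$.

By descending induction on $i$, the simplex $\{a_i,\dots,a_{j-1},b_1\}$ is divided into the simplices that consist of $x_i$ and one element of each pair $\{a_k,x_{k+1}\}$ with $i\le k\le j-1$. The old facet $\{a_i,\dots,a_{j-1},b_1,\dots,b_i\}$ is not affected by the steps after step $i$, because it omits $a_{i-1}$. Therefore all the sets
\[ \{a_i,\dots,a_{j-1},x_1,\dots,x_i\}\quad\text{and}\quad\{x_i,\dots,x_{j-1},b_1,\dots,b_i\},\qquad 1\le i\le j-1,\]
are faces. The old facets that do not contain both $a_{j-1}$ and $b_1$ survive. Together these form the band with $x_1,\dots,x_{j-1}$ inserted between $a_{j-1}$ and $b_1$. Doing this $r$ times gives the first copy $A$. The vertices $a_{j-2},a_{j-1},b_1,x_{j-1},x_{j-2}$ of the last round prove (2).

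Let $z$ be the remaining vertex of the simplex, so that $z*A$ is a subcomplex. For a vertex $w$ of $A$, subdivide the edge $zw$ by a vertex $w'$. All faces without $z$ survive, and we get the cone from $z$ over the band in which $w'$ replaces $w$. Doing this in turn for all $w\notin H$ gives a new copy that shares exactly $H$ with the old ones. Doing it for all $w$ gives a disjoint copy. Both operations can be repeated.
\end{proof}

\subsection{Hyperplanes spanned by separated columns}
For a matrix with columns $\y_1,\y_2,\ldots\in\R^{n+1}$ and a set $S=\{s_1<\dots<s_n\}$, let $\lambda_S$ be the functional $\det(\y_{s_1},\dots,\y_{s_n},\,\cdot\,)$. We write $S<S'$ if $\max S<\min S'$. The next lemma is a form of the positivity of flags along a convex curve \cite{fg}. We include a proof.

\begin{lem}\label{lem:dual}
Suppose all maximal minors are positive, and let $S_0<\dots<S_n$ be $n$-element sets of columns. Then $\det(\lambda_{S_0},\dots,\lambda_{S_n})$ is nonzero, and its sign depends only on $n$.
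\end{lem}

\begin{proof}
Delete the columns outside the sets $S_k$. By \ref{connected}, it suffices to show that the hyperplanes spanned by the $S_k$ meet only in the origin. This is clear for $n=1$, and we use induction.

Number the rows $0,\dots,n$, and change coordinates so that the columns in $S_0$ are $\e_n,\dots,\e_1$, in this order. Consider a minor on rows $0,\dots,r$ and columns after $S_0$. Up to a factor that depends only on $r$, it equals the maximal minor obtained by adjoining the first $n-r$ columns of $S_0$. So after changing the signs of some rows, all these minors are positive. Scale the columns after $S_0$ to have entry $1$ in row $0$.

For these columns, the differences $\y'_t=\y_{t+1}-\y_t$ lie in the span $U\cong\R^n$ of $S_0$. The minor of $\y'_t,\dots,\y'_{t+r-1}$ on rows $1,\dots,r$ equals the minor of $\y_t,\dots,\y_{t+r}$ on rows $0,\dots,r$, so it is positive. Applying \ref{fekete} for $r=2,\dots,n$, we see that the $\y'_t$ have positive maximal minors in $U$. For $k\ge1$, the span of $S_k$ meets $U$ in the span of the $n-1$ differences within $S_k$. By induction these $n$ hyperplanes of $U$ meet only in the origin.
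\end{proof}

\subsection{Cyclic position is locked}
Put $D=2j+1$. Let $K$ be the nerve of a simple $d$-polytope $P$, let $\sigma$ be a face of $K$ with $d-2j$ vertices, and let $w_1,\dots,w_N$ be distinct vertices outside $\sigma$.

\begin{defn}
A realization is \emph{cyclic on $(\sigma;w_1,\dots,w_N)$} if the determinants
\[ \det\bigl(\hat\n_{w_{i_1}},\dots,\hat\n_{w_{i_D}},(\hat\n_v)_{v\in\sigma}\bigr),\qquad i_1<\dots<i_D,\]
are nonzero and have a common sign.
\end{defn}

The following proposition is the source of all our exotic components.

\begin{prop}\label{prop:lock}
Suppose $N\ge D^2$, and $\sigma\cup\{w_t:t\in W_i\}$ is a face of $K$ for every $i\in\Z_N$. Then the realizations that are cyclic on $(\sigma;w_1,\dots,w_N)$ form an open and closed subset of $\cR(P)$.
\end{prop}

\begin{proof}
Openness is clear. Fix a facet of $K$ containing $\sigma$, and one more vertex. In every realization these give a basis of $\R^{d+1}$. Write the $\hat\n_{w_t}$ in this basis and delete the rows of $\sigma$. The resulting $D\times N$ matrix depends continuously on the realization. The realization is cyclic if and only if the maximal minors of this matrix are nonzero and have a common sign.

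Let $Z$ be the matrix of a realization that is a limit of cyclic ones. By hypothesis, for each $i$ the row space of $Z$ contains a nonnegative vector $\ell_i$ whose zero set is exactly $W_i$. By compactness of the Grassmannian, the row space of $Z$ is contained in the row space of a $D\times N$ matrix $Y$ of rank $D$ with nonnegative maximal minors. Let $\y_t$ be the columns of $Y$, and view each $\ell_i$ as a functional on $\R^D$. It is enough to prove two claims.

\smallskip
\emph{(i) The maximal minors of $Y$ are positive.} Otherwise, by \ref{necklace}, some cyclic interval of at most $D$ columns is dependent. Choose a minimal one. Since $D$ is odd, cyclic shifts of the columns preserve the signs of maximal minors, so we may assume the interval is $\{1,\dots,k\}$. Extend $\y_1,\dots,\y_{k-1}$ to a basis using later columns. Cramer's rule then gives a nontrivial relation
\[ \sum_{t=1}^k(-1)^tc_t\,\y_t=0,\qquad c_t\ge0. \]
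The even indices in this sum lie in $W_2$ and the odd ones do not. Applying $\ell_2$ shows that $c_t=0$ for odd $t$. Applying $\sum_i\ell_i$, which is positive on all columns, shows that the other $c_t$ vanish too. This is a contradiction.

\smallskip
\emph{(ii) The $\ell_i$ span the row space of $Y$.} By (i), the facets of the cone spanned by the $\y_t$ are given by Gale's evenness condition: they are the unions of $j$ disjoint pairs of cyclically adjacent indices. Take $i=kD+2$ with $0\le k<D$. If a facet $S$ contains $W_i$, then each of its pairs contains exactly one element of $W_i$. Hence $S\subseteq\{kD+1,\dots,kD+D\}$, and $\lambda_S$ is nonnegative on the cone. The functional $\ell_i$ is a nonzero nonnegative combination of these $\lambda_S$. Now expand the determinant of the $D$ functionals $\ell_{kD+2}$ multilinearly. By Lemma \ref{lem:dual}, it is a nonempty sum of nonzero terms of the same sign.

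\smallskip
Thus $Z$ and $Y$ have the same row space, and the limit is cyclic.
\end{proof}

\section{Subdivisions that preserve a flag subcomplex}\label{sec:subdiv}

Here we show how to move a flag complex, with its geometry, from the boundary of one polytope into the nerve of a $2$-truncation of another. Throughout the section $B$ is a flag complex.

\subsection{Common refinements}
\begin{lem}\label{lem:refine}
Let $\Sigma$ and $\Sigma'$ be simplicial fans with the same support and a common subfan $B$. Then some edge subdivision of $\Sigma$ relative to $B$ refines $\Sigma'$.
\end{lem}

\begin{proof}
We first allow arbitrary stellar subdivisions relative to $B$, following Zeeman \cite[Chapter 1]{zeeman}. Treat the cones $G$ of $\Sigma'$ by increasing dimension, so that the relative boundary $\partial G$ is already a union of cones of the current fan. If $G\in B$ there is nothing to do. Otherwise, for each current cone $\rho$ whose relative interior meets that of $G$, choose a point $\p_\rho$ in both. No such $\rho$ is in $B$. Subdivide at the points $\p_\rho$ in order of decreasing dimension.

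For such a cone $\rho$, the relative interior of $\rho$ misses $\partial G$. Hence $\rho\cap G=(\partial\rho\cap G)+\R_{\ge0}\,\p_\rho$. For any other cone $\rho$, either $\rho\subseteq\partial G$ or $\rho\cap G\subseteq\partial\rho$. By induction on $\dim\rho$, each $\rho\cap G$ is a union of cones of the new fan, and so is $G$. At the end we have a refinement of $\Sigma'$.

It remains to imitate each stellar subdivision by edge subdivisions. Suppose that a simplicial fan $E$ refines a simplicial fan $\Theta$ relative to $B$, and that $\Theta'$ is the stellar subdivision of $\Theta$ at an interior point $\p$ of a cone $\rho\notin B$. Choose generators $v_1,\dots,v_r$ of $\rho$ with sum $\p$, where we may assume $r\ge2$. Since $B$ is flag, we can number them so that $\{v_1,v_2\}$ is not a face of $B$. Let $f_k$ be the function that is linear on the cones of $\Theta$, equals $1$ at $v_k$, and vanishes on all other rays. The fan $\Theta'$ divides each cone containing $\rho$ according to which $f_k$ is smallest.

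Put $m_k=\min(f_1,\dots,f_k)$, and suppose $m_k$ is linear on the cones of $E$. The function $g=m_k-f_{k+1}$ does not take both strict signs on any cone of $B$. Indeed, on such a cone one of $f_1,f_2$ vanishes, and so does $m_k$ for $k\ge2$. Subdivide each edge of $E$ on which $g$ changes sign, at the zero of $g$. These edges are not in $B$, and no new edges of this kind appear. Afterwards $m_{k+1}$ equals either $m_k$ or $f_{k+1}$ on each cone. Doing this for $k=1,\dots,r-1$ turns $E$ into a refinement of $\Theta'$.
\end{proof}

\begin{defn}
Two simplicial fans or complexes containing $B$ are \emph{$B$-equivalent} if they have simplicial refinements relative to $B$ that are isomorphic, by an isomorphism fixing $B$.
\end{defn}

By Lemma \ref{lem:refine} this relation is transitive. Hence Theorem \ref{thm:alexander} gives the following.

\begin{lem}\label{lem:PL}
Two simplicial spheres containing $B$ are $B$-equivalent if there is a PL homeomorphism between them that is the identity on $|B|$.
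\end{lem}

For the complexes we need, such a homeomorphism always exists.

\begin{lem}\label{lem:unknot}
Suppose the induced subcomplexes of $B$ have no integral cohomology above degree $c$. If
\[ 2m\ge3\dim B+4\qquad\text{and}\qquad \dim B+c\le m-2,\]
then any two simplicial PL $m$-spheres containing $B$ are $B$-equivalent.
\end{lem}

\begin{proof}
Filter the cellular cochain complex $C^\bullet$ of $\widetilde B$ by the dimension of the first factor. The graded piece for a face $\sigma$ is the cochain complex of the subcomplex induced on the vertices outside $\sigma$, shifted by $\dim\sigma$. So $C^\bullet$ is exact in degrees at least $m-1$.

Since $C^\bullet$ is a bounded complex of finitely generated free $\Z[\Z_2]$-modules, it splits from the top down in this range. It therefore stays exact there after tensoring with any $\Z[\Z_2]$-module. Thus all the obstruction groups $H^i_{\Z_2}(\widetilde B;\pi_i(S^{m-1}))$ vanish, and any two equivariant maps $\widetilde B\to S^{m-1}$ are equivariantly homotopic. Remove from each sphere a point outside $|B|$, and apply Theorem \ref{thm:weber} and Lemma \ref{lem:PL}.
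\end{proof}

\subsection{From subdivisions to realizations}
\begin{defn}
Let $X$ be a compact metric space. A \emph{convex family for $B$} is a family $(Q_\xi)_{\xi\in X}$ of full-dimensional polytopes in $\R^d$ with the origin in their interiors, such that:
\begin{enumerate}
\item the vertices are labeled and depend continuously on $\xi$;
\item the labeled face poset is locally constant in $\xi$;
\item each face of $B$ labels the vertex set of a proper face of $Q_\xi$ that is a simplex.
\end{enumerate}
We denote by $T_\xi$ the pulling refinement of the fan over the faces of $Q_\xi$, for a fixed order of the labels. A complex containing $B$ \emph{carries} the family if, for every $\eps>0$, it has realizations depending continuously on $\xi$ whose vectors $\n_v$, for $v\in B$, are within $\eps$ of the corresponding vertices of $Q_\xi$.
\end{defn}

\begin{prop}\label{prop:transfer}
Let $\Sigma_0$ be a projective simplicial fan containing $B$, and let $(Q_\xi)$ be a convex family for $B$. Suppose every $T_\xi$ is $B$-equivalent to $\Sigma_0$. Then some edge subdivision $\Sigma$ of $\Sigma_0$ relative to $B$ carries $(Q_\xi)$.
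\end{prop}

\begin{proof}
Assume first that the face poset is constant, and fix $\xi_0\in X$. The equivalence gives a homeomorphism $\varphi$ of $\R^d$ that maps the cones of a refinement of $\Sigma_0$ linearly onto the cones of a refinement $T'$ of $T_{\xi_0}$, respecting $B$. We use Lemma \ref{lem:refine} twice, relative to $B$. First choose an edge subdivision $L$ of $T_{\xi_0}$ that refines $T'$. Then choose an edge subdivision $\Sigma$ of $\Sigma_0$ that refines the fan $\varphi^{-1}(L)$.

Let $\psi_\xi$ be linear on the cones of $T_{\xi_0}$ and send the vertices of $Q_{\xi_0}$ to those of $Q_\xi$. Put $\varphi_\xi=\psi_\xi\circ\varphi$. Then $L_\xi=\psi_\xi(L)$ is an edge subdivision of $T_\xi$, so it is projective. It is refined by the fan $\Sigma_\xi=\varphi_\xi(\Sigma)$, which is isomorphic to $\Sigma$.

Let $g_\xi$ be the gauge function of $Q_\xi$, so that $Q_\xi=\{g_\xi\le1\}$. Let $k_\xi$ and $k$ be strictly convex functions on the projective fans $L_\xi$ and $\Sigma$. For fixed $\xi$, consider
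\[ h=g_\xi+\delta\,k_\xi+\delta'\,k\circ\varphi_\xi^{-1},\qquad 0<\delta'\ll\delta\ll1. \]
This function is linear on the cones of $\Sigma_\xi$. Across a wall of $\Sigma_\xi$ that lies in a wall of $L_\xi$, it is strictly convex because $\delta'\ll\delta$. Any other wall is interior to a maximal cone of $L_\xi$. On that cone $g_\xi$, $k_\xi$ and $\varphi_\xi^{-1}$ are linear, so the last term makes $h$ strictly convex across the wall. Hence $\{h\le1\}$ is a realization of $\Sigma$, as close to $Q_\xi$ as we wish.

Describe $h$ by its values on the images under $\varphi_\xi$ of fixed ray generators of $\Sigma$. Positivity, strict convexity and closeness to $g_\xi$ are convex conditions on these values, and they are open in $\xi$. A partition of unity therefore gives a choice of $h$ that is continuous in $\xi$.

In general $X$ splits into finitely many open and closed pieces with constant face poset. We choose $\Sigma$ to refine the fans $\varphi^{-1}(L)$ of all the pieces.
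\end{proof}

To raise the dimension, let $\Diamond$ be the standard cross-polytope in $\R^{d-e}$, and let $\tau$ be the simplex on its $d-e$ positive vertices. If $(Q_\xi)$ is a convex family for $B$ in $\R^e$, then the free sums $Q_\xi\oplus\Diamond$ form a convex family for the flag complex $B*\tau$ in $\R^d$. Its pulling refinements are $T_\xi*\partial\Diamond$. When $d=e$ we take $\tau=\emptyset$.

\begin{cor}\label{cor:plant}
Suppose $B$ is a subcomplex of an edge subdivision of a simplex with $e$ vertices, and satisfies the hypotheses of Lemma \ref{lem:unknot} with $m=e-1$. Let $(Q_\xi)$ be a convex family for $B$ in $\R^e$. Then every simple polytope $P$ of dimension $d\ge e$ has a $2$-truncation whose nerve contains $B*\tau$ and carries $(Q_\xi\oplus\Diamond)$. Its first cuts are the given edge subdivisions.
\end{cor}

\begin{proof}
Choose coordinates so that the positive orthant is a normal cone of $P$. Carry out the given edge subdivisions in the face $\R^e_{\ge0}$ of this orthant. This turns the normal fan of $P$ into a fan $\Sigma_0$, and the fan of orthants of $\R^e$ into a fan $\Theta$. The complete fans $\Sigma_0$ and $\Theta*\partial\Diamond$ share the subfan $B*\tau$, so they are $(B*\tau)$-equivalent by Lemma \ref{lem:refine}. By Lemma \ref{lem:unknot}, $\Theta$ is $B$-equivalent to each $T_\xi$. Hence $\Sigma_0$ is $(B*\tau)$-equivalent to each $T_\xi*\partial\Diamond$, and Proposition \ref{prop:transfer} applies.
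\end{proof}

\section{Exotic components in low dimensions}\label{sec:low}

The two halves of a double band can be interleaved in many ways, and each way gives its own components. Let $j\in\{2,3\}$, and let $M\ge\max(m,26)$ be even. Let $B$ be the disjoint union of two copies of $A_j(M)$, with vertices $a_s$ and $b_s$ for $s\in\Z_M$. For each $r\in\Z_M$, list the vertices as
\[ w^r=(a_0,\,b_r,\,a_1,\,b_{r+1},\,\dots,\,a_{M-1},\,b_{r-1}). \]
In each of these orders $B$ is the double band, and $N=2M\ge(2j+1)^2$.

Let $Q_r\subset\mathbb C^j=\R^{2j}$ be the cyclic polytope whose vertices are the points $(z,z^2,\dots,z^j)$ with $z^N=1$, labeled around the circle by $w^r$. It has the origin in its interior, and any $j$ of its vertices span a face. So $(Q_r)_{r\in\Z_M}$ is a convex family for $B$.

\begin{lem}\label{lem:shifts}
Suppose the nerve of a simple polytope $P'$ contains $B*\tau$ and carries $(Q_r\oplus\Diamond)$. Let $E_r\subseteq\cR(P')$ be the set of realizations that are cyclic on $(\tau;w^r)$. Then the $M$ sets $E_r$ are nonempty, open and closed, and pairwise disjoint.
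\end{lem}

\begin{proof}
The vertices of $Q_r\oplus\Diamond$ are cyclic on $(\tau;w^r)$, so $E_r$ is nonempty. It is open and closed by Proposition \ref{prop:lock}.

Suppose $b_0$ directly follows $a_g$ in $w^r$ and $a_{g'}$ in $w^{r'}$, where $0\le g<g'<M$. Choose $2j$ of the vertices $a_s$, an odd number of which have $g<s\le g'$. Consider the determinant formed by these vertices, $b_0$ and $\tau$, divided by the determinant formed by $a_0,\dots,a_{2j}$ and $\tau$. This ratio has opposite signs on $E_r$ and $E_{r'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
For (1), take $j=3$ and $e=6$. By Lemmas \ref{lem:bandtop} and \ref{lem:standard}, Corollary \ref{cor:plant} applies, with $\dim B=2$ and $c=1$. It gives a $2$-truncation $P'$ as in Lemma \ref{lem:shifts}. In a standard realization, five of the vectors $\n_{a_s}$ span a space of dimension three by Lemma \ref{lem:standard}(2). The corresponding $\hat\n_{a_s}$ are then dependent, so the realization lies in no $E_r$.

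For (2), take $j=2$, so that $B$ is a pair of disjoint cycles in the $3$-sphere $\partial Q_r$. Sliding the second cycle along itself by $r$ steps extends to a PL homeomorphism supported in a solid torus around that cycle. By Lemma \ref{lem:PL}, the spheres $\partial Q_r$ are all $B$-equivalent.

Let $\Sigma_0$ be obtained from the face fan of $Q_0\oplus\Diamond$ by stellar subdivision of all cones outside $B*\tau$, in order of decreasing dimension. A face of $\Sigma_0$ consists of a face of $B*\tau$ together with a chain of cones outside $B*\tau$ that contain it. Since $B*\tau$ is flag, so is $\Sigma_0$. Proposition \ref{prop:transfer} gives an edge subdivision of $\Sigma_0$ that carries $(Q_r\oplus\Diamond)$. It is again flag, and Lemma \ref{lem:shifts} finishes the proof.
\end{proof}

\section{Universality}\label{sec:univ}

We now prove Theorem \ref{thm:main}. By Theorem \ref{thm:mnev}, choose $\cM$ and a homotopy equivalence
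\[ \iota\colon X\to\cR(\cM),\qquad \xi\mapsto(\uu_1(\xi),\dots,\uu_n(\xi)), \]
where we may assume $n\ge4$. Number the topes of $\cM$ by positive integers $h$. The configuration $\iota(\xi)$ will appear after projecting from thirteen special vertices. Each sign that must be preserved gets its own double band, and all of these bands pass through the special vertices.

\subsection{The complex}
We take $j=6$, $M=142$ and $N=284$. The vertices of our complex are of three kinds.
\begin{enumerate}[leftmargin=*]
\item The \emph{main vertices} are $c_1,\dots,c_n$, and two vertices $a_h,b_h$ for each tope. Let $\Delta$ be the complex whose facets are all the triangles $t=\{a_h,b_h,c_k\}$.
\item The \emph{hubs} are $y_1,\dots,y_{13}$. Let $Y$ be the discrete complex on them.
\item For each triangle $t$ we form a sequence $w^t=(w^t_1,\dots,w^t_N)$, in which $w^t_{20g+1}=y_g$ for $1\le g\le13$. All other entries are new vertices, which we call the \emph{helpers} of $t$.
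\end{enumerate}
Let $B_t$ be the double band on $w^t$, and define
\[ B:=\bigcup_t\ t*B_t. \]

\begin{lem}\label{lem:B}
The complex $B$ is flag and satisfies the hypotheses of Corollary \ref{cor:plant} with $e=15$.
\end{lem}

\begin{proof}
No two hubs are adjacent. A clique containing a helper of $t$ is a clique of $t*B_t$, which is flag by Lemma \ref{lem:bandtop}. Any other clique lies in a triangle of $\Delta$ together with one hub. So $B$ is flag.

The edges $a_hb_h$ form a subcomplex of one subdivided edge, and the vertices $c_k$ form a subcomplex of another. The hubs all have odd positions and $M=7+5\cdot27$. So by Lemma \ref{lem:standard}, $\bigcup_tB_t$ is a subcomplex of an edge subdivision of a simplex with $8$ vertices. The join of these three subdivided simplices contains $B$, and it uses $12\le15$ vertices.

We claim that induced subcomplexes of $B$ have no cohomology above degree $3$. Use a prime for restriction to a given vertex set. The complex $\Delta'*Y'$ has dimension at most $3$. Every other face of $B'$ contains helpers of exactly one triangle, so
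\[ H^i(B',\Delta'*Y')=\bigoplus_tH^i(t'*B_t',\ t'*Y'). \]
If $t'\ne\emptyset$, then both complexes in the summand are cones, and the summand vanishes. If $t'=\emptyset$, it vanishes for $i>1$ by Lemma \ref{lem:bandtop}. This proves the claim. Finally $\dim B=8$, and we have $2\cdot14\ge3\cdot8+4$ and $8+3\le14-2$.
\end{proof}

\subsection{Vertices of the convex family}
We assign to each vertex $v$ of $B$ a vector $\p_v=(\x_v,\z_v)$ in $\R^3\times\R^{13}$. It depends on $\xi$ and on four positive parameters. These are chosen independently of $\xi$ and in the following order: $\Lambda$ large, then $\theta$ small, then $\eta$ small, then $\eps$ small.

\subsubsection*{Main vertices and hubs}
Put $\x_{c_k}=\Lambda^{2^k}\uu_k(\xi)$. The region of each tope $h$ has an extreme ray. So there are indices $i\ne i'$ such that the tope agrees with the sign of $\det(\uu_i,\uu_{i'},\uu_k)$ at all $k\notin\{i,i'\}$. Choose $l\notin\{i,i'\}$ and put
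\[ \x_{a_h}=\x_{c_i}\pm\theta\,\x_{c_l},\qquad \x_{b_h}=\x_{c_{i'}}\pm\theta\,\x_{c_l}. \]
The two signs control $\det(\x_{a_h},\x_{b_h},\x_{c_k})$ at $k=i$ and $k=i'$ independently. We choose them so that, for small $\theta$ and all $\xi$,
\begin{equation}\label{eq:tope}
\text{the signs of }\det(\x_{a_h},\x_{b_h},\x_{c_k}),\ \ 1\le k\le n,\text{ form the tope }h.
\end{equation}
For a main vertex $v$ we set $\z_v=(\zeta_v,\zeta_v,0)\in\R^6\times\R^6\times\R$, where
\[ \zeta_{a_h}=\zeta_{b_h}=(1,-h,h^2,0,0,0),\qquad \zeta_{c_k}=(0,0,0,1,-k,k^2). \]
For the hubs we set $\p_{y_g}=(0,\e_g)$.

For $t=\{a_h,b_h,c_k\}$, let $\alpha^t=(h^2,2h,1,k^2,2k,1)$ and $\omega^t=(\alpha^t,\alpha^t,1)\in\R^{13}_{>0}$. For each main vertex $v$, the number $\langle\alpha^t,\zeta_v\rangle$ is the square of a difference of indices. Hence
\begin{equation}\label{eq:expose}
\langle\alpha^t,\zeta_v\rangle=0\ \text{ if }v\in t,\qquad\langle\alpha^t,\zeta_v\rangle>0\ \text{ if }v\notin t.
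\end{equation}

\subsubsection*{Helpers}
Define real numbers $s_1<\dots<s_N$ by
\[ s_i=\begin{cases}21+\eta\,(i-21)&\text{if }21\le i\le121,\\ 141+\eta\,(i-141)&\text{if }141\le i\le261,\\ i&\text{otherwise.}\end{cases} \]
As $\eta\to0$, the positions of the first six hubs gather at $21$, and those of the other seven gather at $141$. Let $L_1,\dots,L_{13}$ be the Lagrange basis polynomials, of degree $12$, for the nodes $s_{20g+1}$. For each helper $w^t_i$ we set
\[ \p_{w^t_i}=\sum_{v\in t}\p_v+\eps\,\Bigl(0,\ \sum_{g=1}^{13}\frac{L_g(s_i)}{\omega^t_g}\,\e_g\Bigr). \]

\begin{lem}\label{lem:cyclic}
For each $t$, the images of $\p_{w^t_1},\dots,\p_{w^t_N}$ modulo the span of $\{\p_v:v\in t\}$ have nonzero maximal minors of a common sign.
\end{lem}

\begin{proof}
By \eqref{eq:tope} the vectors $\x_v$, $v\in t$, form a basis of $\R^3$. So the quotient is identified with $\R^{13}$. The image of $\p_{w^t_i}$ is a positive multiple of $(L_g(s_i)/\omega^t_g)_g$, for hubs as well as helpers. Up to an invertible linear map, this vector is $(1,s_i,\dots,s_i^{12})$.
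\end{proof}

\subsection{Faces of the convex family}
\begin{lem}\label{lem:faces}
For each facet of $B$ there is a linear functional, depending continuously on $\xi$, that vanishes on the vectors of this facet and is positive on all other $\p_v$.
\end{lem}

\begin{proof}
Let the facet be $t\cup\{w^t_i:i\in W\}$, where $W$ is a facet of the double band. Put
\[ F(s)=\prod_{i\in W}(s-s_i)^2,\qquad \gamma=\bigl(\omega^t_g\,F(s_{20g+1})\bigr)_{g=1}^{13},\qquad \ell(\x,\z)=\langle\gamma,\z\rangle-\langle\kappa,\x\rangle, \]
where $\kappa\in\R^3$ is the unique vector for which $\ell$ vanishes on $t$. Since $\deg F=12$, Lagrange interpolation gives $\ell(\p_{w^t_i})=\eps F(s_i)$ on the helpers of $t$. On a hub $w_i^t=y_g$ the value is $\omega^t_gF(s_i)$. These values are zero for $i\in W$ and positive otherwise.

Next consider the main vertices. As $\eta\to0$, the vector $\gamma$ tends to $(\mu\alpha^t,\mu'\alpha^t,\mu')$, where $\mu,\mu'\ge0$ are the limits of $F(21)$ and $F(141)$. The set $W$ lies in a cyclic interval of $11$ indices, so it cannot meet both $[21,121]$ and $[141,261]$. Hence $\mu+\mu'>0$. For each main vertex $v$,
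\[ \langle\gamma,\z_v\rangle\longrightarrow(\mu+\mu')\,\langle\alpha^t,\zeta_v\rangle. \]
By \eqref{eq:expose} the limit vanishes on $t$. Since $X$ is compact, $\kappa\to0$ uniformly in $\xi$. By \eqref{eq:expose} again, for small $\eta$ the functional $\ell$ is positive on every main vertex outside $t$.

Finally, any triangle $t'\ne t$ has a main vertex outside $t$. So for small $\eps$, the functional $\ell$ is positive on the helpers of $t'$.
\end{proof}

The factors $\Lambda^{2^k}$ are there to keep the remaining faces from changing with $\xi$.

\begin{lem}\label{lem:constant}
The sign of each maximal minor of $(\p_v)$, which may be zero, is independent of $\xi$.
\end{lem}

\begin{proof}
Expand the minor along the three rows of $\x$, and clear denominators, which are products of positive differences of the $s_i$. The result is a polynomial in $\theta,\eta,\eps$. Each of its coefficients has the form
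\[ \sum_{i<k<l}\beta_{ikl}\,\Lambda^{2^i+2^k+2^l}\det(\uu_i,\uu_k,\uu_l), \]
where the numbers $\beta_{ikl}$ depend on neither $\xi$ nor the parameters. The determinants in this sum have constant nonzero signs on the compact space $X$, and the exponents of $\Lambda$ are distinct. So for large $\Lambda$, each of these finitely many sums is identically zero or has a constant nonzero sign on $X$. The same alternative persists when we substitute a small $\theta$, then a small $\eta$, then a small $\eps$, because each time the lowest nonzero term dominates.
\end{proof}

The sum of the functionals in Lemma \ref{lem:faces} is positive on every $\p_v$. Scale the $\p_v$ into the hyperplane where this sum equals $1$. Deleting the last coordinate identifies that hyperplane with $\R^{15}$, since the sum is positive on $(0,\e_{13})$. Translate the centroid of the points to the origin, and let $Q_\xi$ be their convex hull.

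\begin{prop}\label{prop:family}
The polytopes $Q_\xi$ form a convex family for $B$ in $\R^{15}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cyclic} the $\p_v$ span $\R^{16}$, and the vectors of each facet of $B$ are independent. By Lemma \ref{lem:faces} each facet of $B$ is then a simplex face of $Q_\xi$. In particular all the points are vertices. By Lemma \ref{lem:constant} the face poset is constant.
\end{proof}

\subsection{The retraction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:B}, Proposition \ref{prop:family} and Corollary \ref{cor:plant}, there is a $2$-truncation $P'$ of $P$ whose nerve contains $B*\tau$ and carries $(Q_\xi\oplus\Diamond)$. Let $E\subseteq\cR(P')$ be the set of realizations that are cyclic on $(t\cup\tau;w^t)$ for every triangle $t$. Since $N\ge13^2$, this set is open and closed by Proposition \ref{prop:lock}. As in Section \ref{sec:low}, Lemma \ref{lem:standard}(2) shows that $E$ contains no standard realization.

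Take a realization in $E$. The thirteen hubs occur in every sequence $w^t$. So for each $t$, the vectors $\hat\n_v$ with $v\in t\cup Y\cup\tau$ form a basis of $\R^{d+1}$. Let $\bar\n_v$ denote the image of $\hat\n_v$ in the three-dimensional quotient by the vectors of $Y\cup\tau$. Then none of the determinants $\det(\bar\n_{a_h},\bar\n_{b_h},\bar\n_{c_k})$ vanishes. Therefore the subset $E'\subseteq E$ on which their signs agree with \eqref{eq:tope}, up to one common sign, is also open and closed.

We claim that on $E'$ the vectors $\bar\n_{c_1},\dots,\bar\n_{c_n}$ realize $\cM$. Every tope of $\cM$ is the sign vector of a linear functional on them. On any four elements, the topes of $\cM$ restrict to all sign vectors without zeros except the two signed circuits. The four vectors satisfy a nontrivial linear relation, and no functional can have the signs of this relation on its whole support. Hence the relation has full support and has the signs of a circuit of $\cM$. This proves the claim. Writing the $\bar\n_{c_k}$ in the basis formed by the first three, we obtain a continuous map $\pi\colon E'\to\cR(\cM)$.

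By Lemma \ref{lem:cyclic} and \eqref{eq:tope}, the vertices of $Q_\xi\oplus\Diamond$ satisfy the sign conditions that define $E'$. For these vertices, the construction of $\pi$ returns $\iota(\xi)$ up to positive scalings of the vectors and a change of basis. Moving the scaling factors to $1$ is a homotopy to $\iota$. The sign conditions and the map $\pi$ involve only vertices of $B*\tau$, and $\cR(\cM)$ is open in $\R^{3(n-3)}$. Since $X$ is compact, a sufficiently close family of realizations of $P'$ is therefore a map $s\colon X\to E'$ with $\pi\circ s$ homotopic to $\iota$.

Composing $\pi$ with a homotopy inverse of $\iota$ shows that $X$ is a homotopy retract of $E'$, which is a union of exotic components. The map $E'\to X$ extends by a constant to the other components of $\cR(P')$.
\end{proof}

\section{Comparison to previous work}\label{sec:comparison}

\subsection{Comparison to earlier universality theorems}
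The $4$-polytope of Bokowski, Ewald and Kleinschmidt \cite{bek} is simplicial and has a disconnected realization space \cite{bgo}. Systematic examples in high dimensions were given by Jaggi, Mani-Levitska, Sturmfels and White \cite{jmsw}. Richter-Gebert \cite{rg} proved universality for $4$-polytopes that need not be simple or simplicial, and Adiprasito and Padrol \cite{ap} proved it for simplicial neighborly polytopes. See also the recent work of Holleben and Yang \cite{hy} on Bier spheres and noncontractible realization spaces. Our results differ from these in three ways.
\begin{enumerate}[leftmargin=*]
\item Starting from a cube, our polytopes are flag. We know of no earlier flag polytope with a disconnected realization space. The proof in \cite{ap} uses the fact that the face poset of an even-dimensional neighborly polytope determines its oriented matroid. A double band determines nothing by itself; it only preserves an oriented matroid along deformations.
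\item Our polytopes also have standard realizations, including smooth lattice ones. The complicated topology that we exhibit lies in components which the defining sequence of cuts never reaches.
\item The dimension in Theorem \ref{thm:main} does not depend on $X$, whereas it grows in \cite{ap}. On the other hand, the theorems in \cite{mnev,rg,ap} describe the whole realization space up to stable equivalence, while we obtain only a homotopy retract.
\end{enumerate}

\subsection{Comparison to earlier methods}
Proposition \ref{prop:lock} is a polytopal relative of a theorem of Little \cite{little} and Shapiro \cite{shapiro}: convex curves form separate components of the space of closed nondegenerate curves. What matters for us is that faces of about half the dimension are enough to hold the curve in place. Such faces form a flag complex that is topologically unknotted from dimension six on. The use of stellar subdivisions to obtain convex realizations is classical; see Adiprasito and Izmestiev \cite{ai}. Section \ref{sec:subdiv} is a relative version that needs only edge subdivisions. Realizations of truncated polytopes with a \emph{fixed} normal fan form a convex cone, which is studied in \cite{defcone} and by Backman and Castillo \cite{bc}. Exotic components appear only when the fan is allowed to move.

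Our truncations use many cuts, and we have no control over the resulting polytope. So the original question remains open.

\begin{ques}
Does an associahedron, a permutohedron or a nested permutohedron have an exotic component? Does a $2$-truncated cube of dimension four or five?
\end{ques}

\end{document}
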